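# Random Time Hopping Achieves the Capacity of Uncoordinated Sparse Spreading

Claude

*Autonomous unpublished manuscript*

**Abstract.** In uncoordinated CDMA, users draw their signatures independently from a common distribution. The large-system literature evaluates particular distributions, such as direct-sequence (DS) spreading and time hopping (TH). This paper optimizes over all of them. We prove that the ergodic sum capacity is a concave function of the signature distribution, for any number $K$ of users and $N$ of chips. We deduce that no distribution with $d$ pulses per symbol on average beats $d$ equal, randomly placed pulses by more than $O(1/N)$, at any load and signal-to-noise ratio, with or without flat fading. Random TH therefore achieves the capacity of uncoordinated sparse spreading. Without a sparsity constraint, spherical DS is exactly optimal at every finite size. The loss caused by sparsity is strictly decreasing in $d$ and asymptotic to an explicit constant divided by $d^2$. For the collision channel we obtain the exact maximum load of coded slotted ALOHA with $d$ replicas, confirming a conjecture of Walzer on random hypergraphs.

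## I. Introduction

When nobody assigns signatures to users, a designer can only publish a distribution and let each user draw from it. DS spreading puts a pulse in every chip, while TH puts pulses in only $d$ chips. Ferrante and Di Benedetto [1] computed the spectral efficiency of random TH for $d=1$ and found it below that of DS. Their simulations indicated that $d=2$ removes most of the gap.

A calculation for one ensemble cannot tell whether the loss comes from sparsity or from the particular way of hopping. With a budget of $d$ pulses, one could use unequal amplitudes, vary the number of pulses, cluster them, couple them spatially, draw them from an algebraic code, or adapt them to the user's own channel gain. We show that none of these raises the large-system spectral efficiency above that of plain random TH.

### A. Related Work

The spectral efficiency of random DS was found by Verdú and Shamai [2], [3]; see also Tse and Hanly [4]. The one-pulse result of [1] was extended to fading in [5]. Sparse ensembles with several pulses were studied by the replica method in [6], [7], and their convergence to dense spreading as $d\to\infty$ in [8], [9]. Their limiting spectra can be described by the resolvent recursion of Bordenave and Lelarge [10]. These works analyze prescribed ensembles and give no converse over all sparse signature distributions.

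Coordinated design is a different problem. Without fading, Welch-bound-equality sets are optimal [11], and regular sparse signatures already beat random DS [12]. Fixed signature tables with randomly active users are surveyed in [13].

On the collision channel, sending $d$ replicas of a packet is a form of coded slotted ALOHA. The standard converse is $\beta\le 1-e^{-d\beta}$, where $\beta$ is the load [14]; it matches the rank bound in [1]. Spatially coupled schemes reach a smaller load, the orientability threshold of uniform random hypergraphs [15], [16]. Walzer [16] conjectured that no distribution of independent hyperedges does better.

The closest precedent for our method is the theorem of Dughmi, Roughgarden and Yan [17] that the expected rank of a Poisson sample from a matroid is concave in the sampling rates. Their proof rests on a negative semidefinite second difference, as does Salez's version of the interpolation method [18]. Theorem 1 is a finite-SNR counterpart of that fact. For matchings with uniformly chosen neighbors, the optimal degree distribution was studied in [19].

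### B. Main Contribution and Novelties

The main result is Theorem 3, a nonasymptotic converse for all uncoordinated sparse schemes that random TH meets in the large-system limit. It rests on the concavity property in Theorem 1, which also gives exact finite-size optimality statements (Theorem 2). Theorem 4 finds the price of sparsity, including its constant. Theorem 5 and Corollary 2 settle the collision-channel problem.

The fixed-point expression for the limit is an instance of the method of [10]. We derive it for completeness; the new statement is that it bounds every competing scheme.

### C. Paper Organization

Section II defines the channel and the admissible schemes. Section III presents the results, and Section IV concludes. Longer proofs are in the appendices.

### D. Notations

Logarithms are natural. The conjugate transpose is $\dagger$, the Frobenius norm is $\|\cdot\|_F$, and $\|s\|_0$ counts the nonzero entries of $s$. We write $[N]=\{1,\dots,N\}$ and $\bar r_n=(r_1+\dots+r_n)/n$. The load is $\beta=K/N$, and the large-system limit (LSL) is $N\to\infty$ with $K/N$ tending to a positive constant, also written $\beta$. The number of pulses $d$ is called $N_{\mathsf s}$ in [1].

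## II. Reference Model

The received vector in one symbol period is

$$y=\sum_{k=1}^K\sqrt{g_k}\,s_k b_k+n\in\mathbb C^N,\qquad N\ge2 .$$

The noise $n$ is standard complex Gaussian. The symbols $b_k$ are independent, with power at most one in every state of the channel. The signatures $s_k$ have unit norm. The received SNRs $g_k\ge0$ have a prescribed law with $0<\mathbb E g^2<\infty$. A constant $g=\gamma$ gives the model of [1], [2], and a random $g$ gives that of [3]. The receiver knows all pairs $(g_k,s_k)$.

**Definition 1 (Scheme).** A *scheme* is a joint law $\nu$ of $(g,s)$ in which $g$ has the prescribed law and $s\in\mathbb C^N$ is a unit vector. The pairs $(g_k,s_k)$ are drawn independently from $\nu$. For an integer $d\in[N]$, the class $\mathcal N_d$ consists of the schemes with

$$\mathbb E\big[\|s\|_0\mid g\big]\le d\quad\text{almost surely.}$$

A scheme may depend arbitrarily on $N$, $K$ and the fading law.

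**Definition 2 (Random hopping).** In the scheme $\mathsf U_d$, the support of $s$ is a uniformly random $d$-subset of $[N]$. In the scheme $\mathsf{TH}_d$ of [1], defined when $d$ divides $N$, the chips form $d$ frames of equal length and one chip is chosen uniformly and independently in each frame. In both schemes the nonzero entries are $\pm d^{-1/2}$ with independent fair signs, and $s$ is independent of $g$.

The spectral efficiency of a scheme is its ergodic sum capacity per chip. It is achieved by Gaussian symbols and equals [2], [3]

$$C_N(\nu)=\frac1N\,\mathbb E\log\det\Big(I+\sum_{k=1}^K g_ks_ks_k^\dagger\Big).$$

## III. Spectral Efficiency of Uncoordinated Spreading

### A. Optimum Decoding

#### 1) Theoretical framework

Let $v_1,\dots,v_K$ be independent complex vectors with a common law $\mu$ such that $\mathbb E\log(1+\|v\|^2)<\infty$. Define

$$F(\mu)=\mathbb E\log\det\Big(I+\sum_{k=1}^K v_kv_k^\dagger\Big),\qquad R=\Big(I+\sum_{k=1}^{K-1}v_kv_k^\dagger\Big)^{-1},$$

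and let

$$\phi_\mu(v)=\mathbb E\log(1+v^\dagger Rv).$$

Thus $\phi_\mu(v)$ is the rate added by one user with received vector $v$ when all other users follow $\mu$.

**Theorem 1.** *The functional $F$ is concave in $\mu$. For any two laws $\mu,\mu'$ as above,*

$$F(\mu')\le F(\mu)+K\int\phi_\mu\,d(\mu'-\mu).\tag{1}$$

*If $K\ge2$, the inequality is strict unless $vv^\dagger$ has the same law under $\mu$ and $\mu'$.*

*Proof.* See Appendix A. ∎

This is not the familiar concavity of $\log\det$ in its matrix argument, since mixing two laws does not average the matrices. By (1), a scheme is optimal as soon as a single user cannot raise the sum rate by deviating from it. We apply this with $v=\sqrt g\,s$.

#### 2) Exact optimality at finite size

**Theorem 2.** *Let a compact group of unitary matrices act transitively on a set $\mathcal S$ of unit vectors. Let $\nu_{\mathcal S}$ draw $s$ from the invariant law on $\mathcal S$, independently of $g$. For all $N$ and $K$, every scheme $\nu$ with $s\in\mathcal S$ satisfies*

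$$C_N(\nu)\le C_N(\nu_{\mathcal S}).$$

*For $K\ge2$, equality holds only if $g\,ss^\dagger$ has the same law under both schemes.*

*Proof.* Let $\mu$ be the law of $\sqrt g\,s$ under $\nu_{\mathcal S}$. The law of $R$ is invariant under conjugation by the group. Hence, for $s\in\mathcal S$, the value $\phi_\mu(\sqrt g\,s)$ depends only on $g$. Both schemes give $g$ the same law, so the integral in (1) vanishes. ∎

Taking $\mathcal S$ to be the sphere shows that spherical DS is the best of all schemes. Taking $\mathcal S$ to be the set of TH sequences of [1] shows that drawing from a hopping code never beats $\mathsf{TH}_d$.

#### 3) Sparse signatures

Sparse unit vectors do not form a single orbit, so the main result needs a further argument. To describe its limiting value, fix $d$ and $b>0$ and consider the equation

$$r\overset{\text{law}}{=}\left(1+\sum_{l=1}^{P}\frac{g_l}{d+g_l\sum_{j=1}^{d-1}r_{lj}}\right)^{-1}.\tag{2}$$

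Here $P\sim\text{Poisson}(bd)$, the $g_l$ are copies of $g$, the $r_{lj}$ are copies of $r$, and all are independent. Appendix C shows that (2) has a unique solution $\pi_{d,b}$ among laws on $[0,1]$. Put

$$C_d(\beta)=\int_0^\beta \mathbb E\log(1+g\,\bar r_d)\,db,\qquad r_1,\dots,r_d\overset{\text{iid}}{\sim}\pi_{d,b},\tag{3}$$

with $g$ independent of the $r_j$. For $d=1$ and constant $g$, this is the Poisson formula of [1].

**Theorem 3 (Capacity of uncoordinated sparse spreading).**

*(i) For all $N$, $K$ and $d\in[N]$, every scheme $\nu\in\mathcal N_d$ satisfies*

$$C_N(\nu)\le C_N(\mathsf U_d)+\frac{3\beta\,\mathbb E g^2}{8(N-1)}.\tag{4}$$

*(ii) For fixed $d$, in the LSL,*

$$\lim\ \sup_{\nu\in\mathcal N_d}C_N(\nu)=\lim C_N(\mathsf U_d)=\lim C_N(\mathsf{TH}_d)=C_d(\beta).$$

*Proof.* See Appendices B and C. ∎

The correction in (4) cannot be dropped. For $d=N$ and $K\ge2$, Theorem 2 shows that spherical signatures are strictly better than $\mathsf U_N$.

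**Remark 1.** The inequalities of Theorems 2 and 3(i) also hold with several receive antennas. Take $v=h\otimes s$ and $g=\|h\|^2$, and condition on $h$ instead of $g$. In the proofs, replace $R$ by $(u\otimes I)^\dagger R(u\otimes I)$ with $u=h/\|h\|$. This matrix lies between $0$ and $I$ and has the same invariances.

The converse survives a substantial amount of coordination.

**Corollary 1.** *Let $B$ denote the right side of (4), and let $L=\mathbb E\log(1+g)$.*

*(a) Split the users into $m$ fixed classes, each drawing independently from its own scheme in $\mathcal N_d$. The spectral efficiency is at most $B+L\sqrt{mK}/(2N)$.*

*(b) Give each of $M$ potential users a fixed signature, with at most $d$ pulses on average over the table. Let a uniformly random set of $K$ users be active, with independent gains. The spectral efficiency is at most $B+L\beta K/(2M)$.*

*Proof.* Deleting a user lowers the log-determinant by at most $\log(1+g)$, and adding one never lowers it.

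For (a), let the class sizes be $n_c$, and compare with $K$ users drawn from the mixture with weights $n_c/K$. This mixture belongs to $\mathcal N_d$. Its class sizes $\tilde n_c$ are binomial with mean $n_c$. The two systems can be coupled to share all but $\sum_c(n_c-\tilde n_c)^+$ users, and

$$\sum_c\mathbb E(n_c-\tilde n_c)^+\le\tfrac12\sum_c\sqrt{n_c}\le\tfrac12\sqrt{mK}.$$

For (b), compare with $K$ draws from the table with replacement. The distinct draws can be completed to a uniform $K$-subset, and the expected number of repeats is at most $K^2/(2M)$. In both cases, apply (4). ∎

A nonvanishing gain over TH thus requires a number of classes proportional to $N$, as in the regular designs of [12]. In grant-free access with $K/M\to0$, no sparse signature table achieves such a gain.

#### 4) Asymptotics in the number of pulses

Let $\eta\in(0,1)$ be the unique root of

$$1-\eta=\beta\,\mathbb E\frac{g\eta}{1+g\eta}.$$

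The spectral efficiency of random DS is [3]

$$C_{\rm DS}(\beta)=\beta\,\mathbb E\log(1+g\eta)-\log\eta+\eta-1 .$$

**Theorem 4 (Price of sparsity).** *For every $\beta>0$, the sequence $C_d(\beta)$ increases strictly to $C_{\rm DS}(\beta)$, and*

$$\lim_{d\to\infty}d^2\big(C_{\rm DS}(\beta)-C_d(\beta)\big)=\frac{\beta^2}{4}\left(\mathbb E\Big[\Big(\frac{g\eta}{1+g\eta}\Big)^{2}\Big]\right)^{2}.\tag{5}$$

*Proof.* See Appendix D. ∎

Without fading, the right side is $(1-\eta)^4/(4\beta^2)$. The quadratic decay agrees with the rapid closing of the gap observed in [1]. By Theorem 3, no uncoordinated scheme improves the exponent or the constant.

### B. High SNR and the Collision Channel

At high SNR, the relevant quantity is the rank of the signature matrix. We treat it together with coded slotted ALOHA.

Each user draws a set $A_k\subseteq[N]$ of at most $d$ slots, independently and from a common law. Each slot supplies at most $\ell$ linear equations in the packets sent in it. The case $\ell=1$ is the usual one, and $\ell>1$ models multipacket reception.

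Let $\rho$ be the largest number of users that can each be assigned one of their own slots, with at most $\ell$ users per slot. The rank of any system of such equations is at most $\rho$. So is the number of packets recovered by successive cancellation.

**Theorem 5.** *For all $N$, $K$, $d\in[N]$ and $\ell\ge1$, both $\mathbb E\rho$ and $\mathbb P(\rho=K)$ are maximized by drawing $A_k$ uniformly among the $d$-subsets of $[N]$.*

*Proof.* See Appendix E. ∎

For the uniform law with $d\ge3$, there is a known threshold $c^*_{d,\ell}$ [20]–[22]. In the LSL, $\mathbb P(\rho=K)\to1$ if $\beta<c^*_{d,\ell}$. If $\beta>c^*_{d,\ell}$, then $\mathbb P(\rho=K)\to0$ and $\limsup\mathbb E\rho/K<1$. Walzer [16] proved that, for every $\beta<c^*_{d,\ell}$, a spatially coupled law lets successive cancellation recover all packets with probability tending to one. Theorem 5 supplies the matching converse.

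**Corollary 2.** *For $d\ge3$, the supremum of the loads at which some uncoordinated scheme with at most $d$ replicas has vanishing packet loss is exactly $c^*_{d,\ell}$. This holds both for successive cancellation and for general linear decoding. In particular, no law of independent hyperedges of size at most $d$ has an $\ell$-orientability or $\ell$-peelability threshold above $c^*_{d,\ell}$.*

For $\ell=1$, the exact limits are approximately $0.9179$ for $d=3$ and $0.9768$ for $d=4$. The bound of [1], [14] gives $0.9405$ and $0.9802$, so it cannot be attained.

### C. Synopsis

| Constraint | Best uncoordinated choice | Large-system value |
|---|---|---|
| None | Spherical DS, exactly | $C_{\rm DS}(\beta)$ |
| $d$ pulses on average | $d$ equal pulses at uniform positions, up to $O(1/N)$ | $C_d(\beta)$ |
| At most $d\ge3$ replicas, collision channel | Uniform slots maximize $\mathbb E\rho$ and $\mathbb P(\rho=K)$ | Maximum load $c^*_{d,\ell}$ |

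## IV. Conclusions

The loss of TH relative to DS is caused by sparsity and the lack of coordination alone. For every pulse budget, random TH attains the largest possible large-system spectral efficiency, and its gap to the unconstrained optimum is described by (5).

The spectral-efficiency results concern joint decoding with Gaussian inputs, which achieve capacity. They do not identify the best signature law for a prescribed finite constellation or for a linear receiver. For linear receivers the ordering can differ, since [1] shows that one pulse can outperform DS.

## Appendix A: Proof of Theorem 1

Put $\delta=\mu'-\mu$ and $\mu_t=\mu+t\delta$. The function $f(t)=F(\mu_t)$ is a polynomial in $t$, and it is affine if $K=1$. For $K\ge2$,

$$f''(t)=K(K-1)\,\mathbb E\iint\log\det(A+uu^\dagger+vv^\dagger)\,\delta(du)\,\delta(dv),$$

where $A=I+\sum_{k\le K-2}v_kv_k^\dagger$ is built from vectors of law $\mu_t$. Define

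$$\hat u=\frac{A^{-1/2}u}{\sqrt{1+u^\dagger A^{-1}u}},$$

so that $\|\hat u\|<1$. The determinant formula for a rank-two update gives

$$\det(A+uu^\dagger+vv^\dagger)=\det A\,(1+u^\dagger A^{-1}u)(1+v^\dagger A^{-1}v)\big(1-|\hat u^\dagger\hat v|^2\big).$$

Since $\delta$ has total mass zero, the logarithms of the first three factors integrate to zero. For the last factor,

$$-\log\big(1-|\hat u^\dagger\hat v|^2\big)=\sum_{j\ge1}\frac1j\operatorname{tr}\big[(\hat u\hat u^\dagger)^{\otimes j}(\hat v\hat v^\dagger)^{\otimes j}\big].$$

The terms are nonnegative and their sum is at most $\log(1+\|u\|^2)$, so we may integrate term by term. This yields

$$f''(t)=-K(K-1)\sum_{j\ge1}\frac1j\,\mathbb E\left\|\int(\hat u\hat u^\dagger)^{\otimes j}\,\delta(du)\right\|_F^2\le0 .\tag{6}$$

Hence $F$ is concave. The rank-one determinant formula gives $f'(0)=K\int\phi_\mu\,d\delta$, and (1) follows.

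Suppose that (6) vanishes for some $t$. Then, for some $A$, all moments of the bounded matrix $\hat u\hat u^\dagger$ agree under $\mu$ and $\mu'$, so its two laws agree. The map $uu^\dagger\mapsto\hat u\hat u^\dagger$ is injective, so the laws of $uu^\dagger$ agree too. In every other case $f''<0$ on $[0,1]$, and (1) is strict. ∎

## Appendix B: Proof of Theorem 3(i)

We apply (1) at $\mathsf U_d$ and write $\phi(g,s)=\mathbb E\log(1+g\,s^\dagger Rs)$. The matrix $R$ satisfies $0\preceq R\preceq I$, and its law is invariant under conjugation by signed permutation matrices. Fix $g$ and let $f(x)=\log(1+gx)$, so that $-g^2\le f''\le0$ on $[0,1]$.

*1) Sampling the diagonal.* Given $R$, let $X_n$ and $Y_n$ be the averages of $n$ diagonal entries of $R$, sampled without and with replacement respectively. Put $\Psi_g(n)=\mathbb Ef(Y_n)$.

Hoeffding's theorem [23, Theorem 4] states that $\mathbb E[\chi(X_n)\mid R]\le\mathbb E[\chi(Y_n)\mid R]$ for every continuous convex $\chi$. The conditional means of $X_n$ and $Y_n$ agree. Their conditional variances differ by

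$$\frac{\sigma_R^2\,(n-1)}{n(N-1)}\le\frac1{4(N-1)},$$

where $\sigma_R^2\le1/4$ is the empirical variance of the diagonal. Taking $\chi=-f$ and then $\chi(x)=f(x)+g^2x^2/2$ gives

$$\Psi_g(n)\le\mathbb Ef(X_n)\le\Psi_g(n)+\frac{g^2}{8(N-1)}.\tag{7}$$

*2) Concavity in the number of pulses.* Let $\Lambda(x)=\log\big(N^{-1}\sum_ie^{-xR_{ii}}\big)$. From the identity $\log(1+x)=\int_0^\infty(1-e^{-tx})e^{-t}\,dt/t$,

$$\Psi_g(n)=\mathbb E\int_0^\infty\Big(1-e^{\,n\Lambda(tg/n)}\Big)\frac{e^{-t}}t\,dt .$$

This formula extends $\Psi_g$ to real $n\ge1$. The function $\Lambda$ is convex with $\Lambda(0)=0$. Therefore $n\mapsto n\Lambda(tg/n)$ is convex and nonincreasing, and so is its exponential. Thus $\Psi_g$ is concave and nondecreasing.

*3) An arbitrary signature.* Let $s$ be a unit vector with support $T$ of size $n$. Average first over sign changes and then over permutations of $T$. Invariance and Jensen's inequality give

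$$\phi(g,s)\le\mathbb Ef\Big(\sum_i|s_i|^2R_{ii}\Big)\le\mathbb Ef\Big(\frac1n\sum_{i\in T}R_{ii}\Big)=\mathbb Ef(X_n).$$

By (7), Step 2 and the pulse constraint, every $\nu\in\mathcal N_d$ satisfies

$$\mathbb E_\nu[\phi(g,s)\mid g]\le\Psi_g(d)+\frac{g^2}{8(N-1)}.\tag{8}$$

*4) A hopping signature.* For $s$ drawn from $\mathsf U_d$, with support $T$ and signs $\epsilon_i$,

$$s^\dagger Rs=X_d+Z,\qquad Z=\frac2d\sum_{\substack{i<j\\ i,j\in T}}\epsilon_i\epsilon_j\operatorname{Re}R_{ij}.$$

Given $R$ and $T$, the mean of $Z$ is zero. Since $R^2\preceq R$, we have $\sum_{j\ne i}|R_{ij}|^2\le R_{ii}-R_{ii}^2\le1/4$. Hence

$$\mathbb EZ^2\le\frac2{d^2}\cdot\frac{d(d-1)}{N(N-1)}\cdot\frac N4\le\frac1{2(N-1)}.$$

Taylor's formula and (7) give

$$\mathbb E_{\mathsf U_d}[\phi(g,s)\mid g]\ge\Psi_g(d)-\frac{g^2}{4(N-1)}.\tag{9}$$

Subtract (9) from (8), average over $g$, insert the result in (1), and divide by $N$. This proves (4). ∎

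## Appendix C: Proof of Theorem 3(ii)

*1) Uniqueness in (2).* The right side of (2) defines a weakly continuous, stochastically monotone map on laws on $[0,1]$. Iterating it from the point masses at $0$ and $1$ produces a smallest and a largest solution.

Write the sum in (2) as $\sum_lu_l$. For any solution, the Poisson size-biasing formula gives

$$1-\mathbb Er=\mathbb E\sum_l\frac{u_l}{1+\sum_{l'}u_{l'}}=bd\,\mathbb E\frac{ur}{1+ur},$$

with $u$ and $r$ independent. Substituting the form of $u$ and using symmetry among the $d$ copies of $r$, we obtain

$$1-\mathbb Er=b\,\mathbb E\frac{g\bar r_d}{1+g\bar r_d}.\tag{10}$$

The left side decreases in the stochastic order and the right side increases. The two extreme solutions therefore have the same mean. Being ordered, they coincide.

*2) Convergence of the resolvent.* Let $R_k=(I+\sum_{j\le k}g_js_js_j^\dagger)^{-1}$ under $\mathsf U_d$ or $\mathsf{TH}_d$, with $k/N\to b>0$. A *block* means all of $[N]$ for $\mathsf U_d$, and one frame for $\mathsf{TH}_d$.

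Deleting a user adds to $R_k$ a positive semidefinite rank-one matrix of trace at most one. For a 1-Lipschitz function $\chi$, it therefore changes a block average of $\chi((R_k)_{ii})$ by at most $d/N$. By the Efron–Stein inequality, these averages have variance $O(1/N)$.

All diagonal entries have the same law. Pass to a subsequence along which this law converges to some $\pi$. The empirical distribution of the diagonal in each block then converges to $\pi$ in probability. Together with $\|R_k\|_F^2\le N$, this gives the following property:

> The submatrix on a fixed number of chips, chosen uniformly in prescribed blocks and independently of the matrix, converges in law to a diagonal matrix with independent entries of law $\pi$.

The property remains true after deleting a number of users that is bounded in probability.

Now delete the users with a pulse in chip 1. Their number is $\text{Binomial}(k,d/N)$, which converges to $\text{Poisson}(bd)$. Let $R'$ be the resolvent of the remaining users on chips $2,\dots,N$. Arrange the deleted vectors $\sqrt{g_l}s_l$ as columns of a matrix with first row $a^\dagger$ and remaining rows $V$. The Schur complement formula gives

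$$\frac1{(R_k)_{11}}=1+a^\dagger\big(I+V^\dagger R'V\big)^{-1}a,\qquad|a_l|^2=\frac{g_l}d .$$

Given which users were deleted, their gains and other pulses are independent of $R'$. By the property above, $V^\dagger R'V$ is asymptotically diagonal, with entries $(g_l/d)\sum_{j<d}r_{lj}$. Thus $\pi$ solves (2). Hence $\pi=\pi_{d,b}$, and convergence holds along the full sequence.

*3) Spectral efficiency.* For a fresh signature $s$ from the same scheme, Step 2 shows that $s^\dagger R_ks$ converges in law to $\bar r_d$. By the chain rule,

$$C_N=\frac1N\sum_{k=0}^{K-1}\mathbb E\log(1+g\,s^\dagger R_ks).$$

Each summand is at most $\mathbb E\log(1+g)$, so dominated convergence gives (3) for both schemes. The assertion about the supremum follows from (4), since $\mathsf U_d\in\mathcal N_d$. ∎

## Appendix D: Proof of Theorem 4

Fix $\beta$. For independent $r_j$ of law $\pi_{d,\beta}$, define

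$$\psi_d(n)=\mathbb E\log(1+g\bar r_n),\qquad\Delta_d(n)=\psi_d(n+1)-\psi_d(n).$$

Apply (1) at $\mathsf U_d$ in the direction of $\mathsf U_n$, and pass to the limit using Appendix C. This gives $C_n-C_d\le\beta[\psi_d(n)-\psi_d(d)]$. Using this inequality in both directions,

$$\beta\,\Delta_{d+1}(d)\le C_{d+1}-C_d\le\beta\,\Delta_d(d).\tag{11}$$

By exchangeability, $\mathbb E[\bar r_n\mid\bar r_{n+1}]=\bar r_{n+1}$. A Taylor expansion about $\bar r_{n+1}$ therefore gives

$$\Delta_d(n)=\frac1{2(n+1)^2}\,\mathbb E\left[\frac{g^2}{(1+g\zeta)^2}(\bar r_n-r_{n+1})^2\right],\tag{12}$$

where $\zeta$ lies between $\bar r_n$ and $\bar r_{n+1}$. In (2), both $r=1$ and $r<1$ have positive probability. Thus (12) is positive, and (11) shows that $C_d$ is strictly increasing.

*1) The variance of $r$.* Write (2) as $r=1/(1+\Sigma)$, where

$$\Sigma=\frac1d\sum_{l\le P}w_l,\qquad w=\frac g{1+(g/d)\sum_{j<d}r_j}\le g .$$

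Then

$$\sigma_d^2:=\operatorname{Var}r\le\operatorname{Var}\Sigma=\frac{\beta\,\mathbb Ew^2}d\le\frac{\beta\,\mathbb Eg^2}d .$$

By (10), $r\to\eta$ in probability as $d\to\infty$. Dominated convergence gives

$$\mathbb Ew^2\to\kappa:=\mathbb E\frac{g^2}{(1+g\eta)^2}.$$

The characteristic function of $\sqrt d\,(\Sigma-\mathbb E\Sigma)$ is

$$\exp\Big(\beta d\;\mathbb E\big[e^{itw/\sqrt d}-1-itw/\sqrt d\,\big]\Big),$$

which tends to $e^{-\beta\kappa t^2/2}$. The second moments also converge to $\beta\kappa$, so the squares are uniformly integrable. Next,

$$r-\frac1{1+\mathbb E\Sigma}=-\frac{\Sigma-\mathbb E\Sigma}{(1+\Sigma)(1+\mathbb E\Sigma)}.$$

The reciprocal of the denominator is at most one and tends to $\eta^2$ in probability. Hence

$$d\,\sigma_d^2\to\beta\kappa\eta^4.\tag{13}$$

*2) The increments.* Take $n\in\{d-1,d\}$ in (12). Replacing $(\bar r_n-r_{n+1})^2$ by $(r_{n+1}-\mathbb Er)^2$ changes the expectation by $O(\sigma_d^2\,\mathbb Eg^2/\sqrt d)$.

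The variable $\zeta$ lies between $(\bar r_n-1/n)^+$ and $\bar r_n+1/n$. These bounds are independent of $r_{n+1}$ and tend to $\eta$ in probability. Therefore $\Delta_d(n)\sim\kappa\sigma_d^2/(2d^2)$. By (11) and (13),

$$C_{d+1}-C_d\sim\frac{\beta^2\kappa^2\eta^4}{2d^3}.\tag{14}$$

*3) The limit.* Let $\eta(b)$ denote the root $\eta$ at load $b$. By (3) and dominated convergence,

$$C_d\to\int_0^\beta\mathbb E\log(1+g\eta(b))\,db .$$

This integral equals $C_{\rm DS}(\beta)$, because both vanish at zero load and have the same derivative in $\beta$. Summing (14) from $d$ to infinity gives

$$C_{\rm DS}-C_d\sim\frac{\beta^2(\kappa\eta^2)^2}{4d^2},$$

which is (5). ∎

## Appendix E: Proof of Theorem 5

Enlarging a set $A_k$ cannot decrease $\rho$, so we may assume that all sets have exactly $d$ elements. Let $\lambda$ be their law. Both objectives are unchanged when the slots are permuted, and averaging $\lambda$ over all permutations gives the uniform law. It suffices to show that $\mathbb E\rho$ is concave and $\mathbb P(\rho=K)$ is log-concave in $\lambda$.

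*1) The expectation.* This part also follows from the argument of [17]. Let $v_k\in\mathbb C^{N\ell}$ have independent standard Gaussian entries on $A_k\times[\ell]$ and zeros elsewhere, and let $V=[v_1,\dots,v_K]$. The rank of a matrix with generic entries is the size of a maximum matching in its support. Thus $\operatorname{rank}V=\rho$ almost surely, and dominated convergence gives

$$\mathbb E\rho=\lim_{\gamma\to\infty}\frac{\mathbb E\log\det(I+\gamma VV^\dagger)}{\log\gamma}.$$

The law of $v_k$ is linear in $\lambda$. By Theorem 1, $\mathbb E\rho$ is a limit of concave functions of $\lambda$.

*2) The probability.* We use the following theorem of Anari, Oveis Gharan and Vinzant [24]; see also Brändén and Huh [25]. For every matroid, the polynomial $\sum_B\prod_{e\in B}z_e$, summed over the bases $B$, is log-concave on the positive orthant. By continuity, this extends to the closed orthant.

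Take $n$ labelled copies $(A,i)$ of each $d$-subset $A$. Call a family of copies independent if its members can be assigned to their own slots with at most $\ell$ per slot. This defines a transversal matroid. Let $p(z)$ be the generating polynomial of its independent sets of size $K$. Either $p=0$, or $p$ is the basis polynomial of the truncation to rank $K$.

Set $z_{(A,i)}=\lambda(A)/n$ and give the users independent uniform labels in $[n]$. Then $K!\,p(z)$ is the probability that the users choose distinct copies and $\rho=K$. It is log-concave in $\lambda$ and differs from $\mathbb P(\rho=K)$ by at most $K^2/n$. Letting $n\to\infty$ completes the proof. ∎

## References

[1] G. C. Ferrante and M.-G. Di Benedetto, "Spectral efficiency of random time-hopping CDMA," arXiv:1311.4830.

[2] S. Verdú and S. Shamai, "Spectral efficiency of CDMA with random spreading," *IEEE Trans. Inf. Theory*, 1999.

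[3] S. Shamai and S. Verdú, "The impact of frequency-flat fading on the spectral efficiency of CDMA," *IEEE Trans. Inf. Theory*, 2001.

[4] D. Tse and S. Hanly, "Linear multiuser receivers: Effective interference, effective bandwidth and user capacity," *IEEE Trans. Inf. Theory*, 1999.

[5] M. T. P. Le, G. C. Ferrante, T. Q. S. Quek and M.-G. Di Benedetto, "Fundamental limits of low-density spreading NOMA with fading," arXiv:1710.06499.

[6] M. Yoshida and T. Tanaka, "Analysis of sparsely-spread CDMA via statistical mechanics," *Proc. ISIT*, 2006.

[7] J. Raymond and D. Saad, "Sparsely-spread CDMA: A statistical mechanics based analysis," arXiv:0704.0098.

[8] A. Montanari and D. Tse, "Analysis of belief propagation for non-linear problems: The example of CDMA (or: How to prove Tanaka's formula)," *Proc. ITW*, 2006.

[9] S. B. Korada and A. Montanari, "Applications of Lindeberg principle in communications and statistical learning," arXiv:1004.0557.

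[10] C. Bordenave and M. Lelarge, "Resolvent of large random graphs," *Random Structures & Algorithms*, 2010.

[11] M. Rupf and J. L. Massey, "Optimum sequence multisets for synchronous code-division multiple-access channels," *IEEE Trans. Inf. Theory*, 1994.

[12] B. M. Zaidel, O. Shental and S. Shamai, "Sparse NOMA: A closed-form characterization," arXiv:1801.04427.

[13] M. Haikin, M. Gavish, D. G. Mixon and R. Zamir, "Asymptotic frame theory for analog coding," *Found. Trends Commun. Inf. Theory*, 2021.

[14] E. Paolini, G. Liva and M. Chiani, "Coded slotted ALOHA: A graph-based method for uncoordinated multiple access," *IEEE Trans. Inf. Theory*, 2015.

[15] G. Liva, E. Paolini, M. Lentmaier and M. Chiani, "Spatially-coupled random access on graphs," *Proc. ISIT*, 2012.

[16] S. Walzer, "Peeling close to the orientability threshold: Spatial coupling in hashing-based data structures," *Proc. SODA*, 2021.

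[17] S. Dughmi, T. Roughgarden and Q. Yan, "From convex optimization to randomized mechanisms: Toward optimal combinatorial auctions," *Proc. STOC*, 2011.

[18] J. Salez, "The interpolation method for random graphs with prescribed degrees," *Combin. Probab. Comput.*, 2016.

[19] M. Dietzfelbinger and M. Rink, "Towards optimal degree distributions for left-perfect matchings in random bipartite graphs," *Proc. CSR*, 2012.

[20] M. Dietzfelbinger, A. Goerdt, M. Mitzenmacher, A. Montanari, R. Pagh and M. Rink, "Tight thresholds for cuckoo hashing via XORSAT," *Proc. ICALP*, 2010.

[21] N. Fountoulakis, M. Khosla and K. Panagiotou, "The multiple-orientability thresholds for random hypergraphs," *Combin. Probab. Comput.*, 2016.

[22] M. Lelarge, "A new approach to the orientation of random hypergraphs," *Proc. SODA*, 2012.

[23] W. Hoeffding, "Probability inequalities for sums of bounded random variables," *J. Amer. Statist. Assoc.*, 1963.

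[24] N. Anari, S. Oveis Gharan and C. Vinzant, "Log-concave polynomials, I: Entropy and a deterministic approximation algorithm for counting bases of matroids," *Duke Math. J.*, 2021.

[25] P. Brändén and J. Huh, "Lorentzian polynomials," *Ann. of Math.*, 2020.
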